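\documentclass[11pt]{article}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Diffmu}{\mathcal{D}_{\mu}}
\newcommand{\DiffmuE}{\mathcal{D}_{\mu,E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\title{A Short Proof of the Curvature Formula for\\ Axisymmetric Ideal Flows with Swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Washabaugh and Preston computed the sectional curvature of the axisymmetric volumorphism group of the solid flat torus in all planes containing $X=u(r)\partial_\theta$, and found that its sign is governed by $\partial_r(ru^2)$. We give a short proof of their formula and of the positivity criterion. The curvature is an explicit local integral plus the squared norm of a single projected vector field, so the criterion requires no Fourier series, Green's function, or special functions. The explicit formula then follows from one Wronskian and one integration by parts.
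\end{abstract}

\section*{Introduction}

Let $M$ be a compact Riemannian manifold with volume form $\mu$, and give its group $\Diffmu(M)$ of volume-preserving diffeomorphisms the right-invariant $L^2$ metric. By the work of Arnold \cite{Arnold66} and Ebin and Marsden \cite{EM70}, the geodesics of this metric are the motions of an ideal fluid filling $M$. The sectional curvature therefore bears on whether nearby motions stay close. A steady flow seldom has nonnegative curvature in all planes containing it: for domains in $\mathbb{R}^3$, Rouchon \cite{Rouchon92} proved that only Killing fields do.

Washabaugh and Preston \cite{WP} discovered that symmetry changes this picture. They worked on $M=D^2\times S^1$ with the subgroup $\DiffmuE(M)$ of maps commuting with the rotations generated by $E=\partial_\theta$. Their main theorem (Theorem 3 of the arXiv version) evaluates the curvature in each plane containing $X=u(r)\partial_\theta$, and characterizes positivity by the sign of
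\begin{equation}\label{etadef}
\eta(r)=\frac{d}{dr}\big(ru(r)^2\big).
\end{equation}
Their proof solves a Neumann problem in each Fourier mode by variation of parameters, using modified Bessel functions of both kinds. This produces a bilinear expression in two integral transforms of the swirl, whose sign appears only after two more integrations by parts and a Bessel identity. Related explicit computations were made by Preston \cite{Preston05} and by Lee and Preston \cite{LP}.

Our purpose is to prove the same theorem without solving the Neumann problem. If $Y$ has radial component $a$ and $\partial_\theta$-component $f$, and $P$ is the projection onto divergence-free fields, we show that the non-normalized curvature is
$$\overline{K}(X,Y)=\int_M \eta\,\lvert a\rvert^2\,\mu+\big\lVert P(ruf\,\partial_r)\big\rVert^2 .$$
The reason is that $\nabla_XY$ and $\nabla_YX$ have the same radial part, while what remains of each is azimuthal and is left alone by $P$. The positivity criterion can be read off from this identity, and the Bessel term of \cite{WP} turns out to be the value of the squared norm. We state the criterion in its exact form, which differs from the wording of \cite{WP} in two borderline cases; see Remark \ref{borderline}. The theorem of \cite{WP} on conjugate points is independent of the curvature formula, and we do not revisit it.

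The tools are standard. Integrating by parts in the curvature tensor and using orthogonality of $P$ is what underlies the Gauss--Codazzi formula for $\Diffmu(M)$ (Misio{\l}ek \cite{Misiolek93}; see Preston and Sarria \cite{PS} for the axisymmetric setting). The closest precedent for our identity is Misio{\l}ek's splitting of the curvature along a steady flow into $\lVert P\nabla_XY\rVert^2$ and a local term \cite{Misiolek96}, as formulated by Tauchi and Yoneda \cite{TY}. The substitution in Lemma \ref{normlemma} is the classical reduction of order. We assume none of these curvature formulas, and start from the same expression for the curvature tensor as \cite{WP}.

\section*{Computation of the Curvature}

Let $M=D^2\times S^1$ have cylindrical coordinates $(r,\theta,z)$, with $r\le 1$ and $z\in\mathbb{R}/2\pi\mathbb{Z}$. Then $\mu=r\,dr\,d\theta\,dz$, and the fields $\partial_r$, $e_\theta=\frac1r\partial_\theta$, $\partial_z$ are orthonormal. Fix a smooth real field $X=u(r)\partial_\theta$. All other fields are smooth but may be complex, and we write $\llangle V,W\rrangle=\int_M\langle V,\overline{W}\rangle\,\mu$ and $\lVert V\rVert^2=\llangle V,V\rrangle$.

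An element of $T_{\id}\DiffmuE(M)$ is a divergence-free field, tangent to $\partial M$, of the form
\begin{equation}\label{Yform}
Y=a(r,z)\,\partial_r+f(r,z)\,\partial_\theta+c(r,z)\,\partial_z ,
\end{equation}
where smoothness on the axis means that $a/r$, $f$ and $c$ are smooth on $M$. Its stream function $g(r,z)=\int_0^r s\,c(s,z)\,ds$ satisfies $a=-g_z/r$ and $c=g_r/r$. Thus the Fourier modes of $Y$ in $z$ are
\begin{equation}\label{Ymode}
Y_n=e^{inz}\Big[-\frac{in\,g_n(r)}{r}\,\partial_r+f_n(r)\,\partial_\theta+\frac{g_n'(r)}{r}\,\partial_z\Big],
\end{equation}
with $g_n=O(r^2)$ and $g_n'=O(r)$ at the axis, and $g_n(1)=0$ for $n\neq0$.

The orthogonal projection onto divergence-free fields tangent to $\partial M$ is $PV=V-\nabla q$, where $q$ is the unique mean-zero solution of $\Delta q=\operatorname{div}V$ with $q_r=\langle V,\partial_r\rangle$ on $\partial M$. By uniqueness, the map $V\mapsto q$ commutes with rotations in $\theta$ and translations in $z$, and hence so does $P$. The Levi-Civita connection of $\Diffmu(M)$, and of its totally geodesic subgroup $\DiffmuE(M)$, is $P\nabla$ on right-invariant fields \cite{EM70,Misiolek93,LMP}. The non-normalized sectional curvature is therefore $\overline{K}(X,Y)=\llangle R(Y,X)X,Y\rrangle$, where
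\begin{equation}\label{tensor}
R(Y,X)X=P\big(\nabla_YP\nabla_XX-\nabla_XP\nabla_YX+\nabla_{[X,Y]}X\big).
\end{equation}

\begin{proposition}\label{splitting}
Let $Y\in T_{\id}\DiffmuE(M)$ be as in \eqref{Yform}, and put $W=ruf\,\partial_r$. Then
\begin{equation}\label{identity}
\overline{K}(X,Y)=\int_M\eta\,\lvert a\rvert^2\,\mu+\lVert PW\rVert^2 .
\end{equation}
\end{proposition}

\begin{proof}
In cylindrical coordinates,
$$\nabla_XY=-W+ua\,e_\theta\qquad\text{and}\qquad\nabla_YX=-W+(ru)'a\,e_\theta ,$$
so that $[X,Y]=-u'a\,\partial_\theta$ and $\nabla_{[X,Y]}X=ruu'a\,\partial_r$. The first term of \eqref{tensor} vanishes because $\nabla_XX=-ru^2\partial_r$ is a gradient. The operator $\nabla_X$ is skew-symmetric, since $X$ is divergence-free and tangent to $\partial M$. As $PY=Y$, we get
$$\overline{K}(X,Y)=\llangle P\nabla_YX,P\nabla_XY\rrangle+\int_M ruu'\,\lvert a\rvert^2\,\mu .$$
Any smooth field $h(r,z)\,e_\theta$ is divergence-free and tangent to $\partial M$, so it is fixed by $P$. It is orthogonal to $W$, and therefore also to $PW$. Hence
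$$\llangle P\nabla_YX,P\nabla_XY\rrangle=\lVert PW\rVert^2+\int_M u\,(ru)'\,\lvert a\rvert^2\,\mu ,$$
and $u\,(ru)'+ruu'=\eta$.
\end{proof}

This is all we need to determine the sign of the curvature. To recover the explicit formula as well, we evaluate the last term of \eqref{identity} on one mode. Let $I_0$ and $I_1=I_0'$ be the modified Bessel functions of the first kind, and as in \cite{WP} set
\begin{equation}\label{Hdef}
H_n(r)=n\int_0^r s^2f_n(s)\,u(s)\,I_1(ns)\,ds .
\end{equation}

\begin{lemma}\label{normlemma}
For $n\ne0$, the field $W_n=ruf_n\,e^{inz}\,\partial_r$ satisfies
$$\lVert PW_n\rVert^2=4\pi^2\int_0^1\frac{\lvert H_n(r)\rvert^2}{r\,I_1(nr)^2}\,dr .$$
\end{lemma}

\begin{proof}
Put $w=ruf_n$ and $\phi=rI_1(nr)$, so that $H_n'=nw\phi$. By the symmetries of $P$ we have $W_n-PW_n=\nabla\big(q(r)e^{inz}\big)$ for some $q$, and $PW_n$ has the form \eqref{Ymode} with no $\partial_\theta$-component. Writing its stream function as $i\psi(r)e^{inz}$, we have
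$$PW_n=e^{inz}\Big[\frac{n\psi}{r}\,\partial_r+\frac{i\psi'}{r}\,\partial_z\Big],\qquad \psi=O(r^2),\quad\psi'=O(r),\quad\psi(1)=0 .$$
Comparing components gives $q'=w-n\psi/r$ and $nq=-\psi'/r$. Eliminating $q$ yields the first of the equations
$$\frac{n^2\psi}{r}-\Big(\frac{\psi'}{r}\Big)'=nw,\qquad\qquad\frac{n^2\phi}{r}-\Big(\frac{\phi'}{r}\Big)'=0,$$
and the second is the modified Bessel equation for $I_1$. Multiply them by $\phi$ and $\psi$ respectively, subtract, and integrate from $0$ to $r$. The result is that $H_n$ is a Wronskian:
$$H_n=\frac{\psi\phi'-\phi\psi'}{r}=-\frac{\phi^2}{r}\,v',\qquad\text{where } v=\frac{\psi}{\phi}.$$
Here $v$ is bounded, since $\phi\sim nr^2/2$ at the axis and $\phi$ has no zero in $(0,1]$. Because $H_n(0)=0$ and $v(1)=0$, we may integrate by parts without boundary terms:
$$\frac{\lVert PW_n\rVert^2}{4\pi^2}=\frac{\llangle W_n,PW_n\rrangle}{4\pi^2}=\int_0^1 nw\,\overline{\psi}\,dr=\int_0^1H_n'\,\overline{v}\,dr=-\int_0^1H_n\,\overline{v'}\,dr=\int_0^1\frac{r\,\lvert H_n\rvert^2}{\phi^2}\,dr .$$
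This is the stated formula.
\end{proof}

We can now prove the theorem of Washabaugh and Preston.

\begin{theorem}\label{main}
Let $X=u(r)\partial_\theta$ on $M=D^2\times S^1$, and let $Y\in T_{\id}\DiffmuE(M)$ have the modes \eqref{Ymode}. Then $\overline{K}(X,Y)=\sum_{n\in\mathbb{Z}}\overline{K}(X,Y_n)$, where $\overline{K}(X,Y_0)=0$ and, for $n\neq0$,
\begin{equation}\label{formula}
\overline{K}(X,Y_n)=4\pi^2\int_0^1\frac1r\left(n^2\,\lvert g_n(r)\rvert^2\,\frac{d}{dr}\big(ru(r)^2\big)+\frac{\lvert H_n(r)\rvert^2}{I_1(nr)^2}\right)dr .
\end{equation}
The sign of the curvature is determined by $\eta=(ru^2)'$ as follows.
\begin{enumerate}
\item[(i)] $\overline{K}(X,Y)>0$ for every $Y$ that depends on $z$ if and only if $\eta>0$ on a dense subset of $[0,1]$.
\item[(ii)] For any constant $\kappa$, we have $\overline{K}(X,Y)\ge\kappa\int_M\lvert a\rvert^2\mu$ for every $Y$ if and only if $\eta\ge\kappa$ on $[0,1]$. In particular the curvature is nonnegative for every $Y$ if and only if $\eta\ge0$, and the bound holds with some $\kappa>0$ if and only if $\eta>0$ on all of $[0,1]$.
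\end{enumerate}
\end{theorem}

\begin{proof}
Since $P$ commutes with translations in $z$, the $n$th mode of $PW$ is $PW_n$. Parseval's identity applied to the two terms of \eqref{identity} thus gives $\overline{K}(X,Y)=\sum_n\overline{K}(X,Y_n)$. The radial component of $Y_n$ has modulus $\lvert ng_n\rvert/r$, so \eqref{formula} follows from \eqref{identity} and Lemma \ref{normlemma}. For $n=0$ the radial component is zero and $W_0=ru(r)f_0(r)\,\partial_r$ is a gradient, so $\overline{K}(X,Y_0)=0$.

For (i) and (ii) we use only \eqref{identity}. Sufficiency in (ii) is immediate. For sufficiency in (i), let $\eta>0$ on a dense set. Then $\eta\geq0$, so both terms of \eqref{identity} are nonnegative, and $ru^2=\int_0^r\eta\,ds>0$ for $r>0$. If $\overline{K}(X,Y)=0$, then $a=0$ and $W=\nabla q$ for some $q$. The first equation and $\operatorname{div}Y=0$ give $c_z=0$. The second gives $q_z=0$, so $ruf_z=q_{rz}=0$ and $f_z=0$. Thus $Y$ does not depend on $z$.

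For necessity, take $f=0$ and $g=\chi(r)\cos z$, where $\chi\not\equiv0$ is smooth and compactly supported in an open interval $J\subset(0,1)$. This $Y$ depends on $z$, and
$$\overline{K}(X,Y)=\int_M\eta\,\lvert a\rvert^2\,\mu\qquad\text{with}\qquad a=\frac{\chi(r)\sin z}{r}.$$
If the condition on $\eta$ in (i) fails, we can choose $J$ so that $\eta\le0$ on $J$, and then $\overline{K}(X,Y)\le0$. If the condition in (ii) fails, we can choose $J$ so that $\eta<\kappa$ on $J$, and then $\overline{K}(X,Y)<\kappa\int_M\lvert a\rvert^2\mu$.
\end{proof}

\begin{remark}\label{borderline}
In \cite{WP} the criterion is worded as an equivalence between $\eta>0$ and positivity for all $Y$. The two qualifications in (i) are forced by \eqref{formula} and the vanishing of the zero mode. First, a field independent of $z$, such as $Y=\partial_z$, gives zero curvature whatever $u$ is. Second, isolated zeros of $\eta$ do not destroy positivity: the smooth profile $u=(1-\frac43r^2+\frac45r^4)^{1/2}$ has $\eta=(1-2r^2)^2$. Part (ii) identifies the property that is equivalent to $\eta>0$ at every point.
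\end{remark}

\section*{Other Domains of Revolution}

The proof of Proposition \ref{splitting} used the shape of $M$ only through the fact that azimuthal fields are tangent to $\partial M$. Identity \eqref{identity} therefore holds, with the same proof, on every smoothly bounded compact domain of revolution in $\mathbb{R}^3$ or $\mathbb{R}^2\times S^1$, even when no separation of variables is available. Part (ii) of Theorem \ref{main} carries over too, with the condition $\eta\ge\kappa$ imposed on $M$. For necessity one takes $f=0$ and lets $g(r,z)$ be a bump function supported where $\eta<\kappa$, away from the axis and the boundary. Thus in a ball, or between two coaxial periodic cylinders, the curvature is nonnegative in all axisymmetric planes containing $u(r)\partial_\theta$ exactly when $(ru^2)'\ge0$.

Washabaugh and Preston also ask about swirls that depend on $z$, such as $X=u(r)\sin z\,\partial_\theta$. There $\nabla_XX$ is no longer a gradient, so the first term of \eqref{tensor} survives. We do not know whether an equally simple description of the sign exists in that case.

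\begin{thebibliography}{99}

\bibitem{Arnold66} V. I. Arnold, Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits, \emph{Ann. Inst. Fourier} \textbf{16} (1966), 319--361.

\bibitem{EM70} D. G. Ebin and J. Marsden, Groups of diffeomorphisms and the motion of an incompressible fluid, \emph{Ann. of Math.} \textbf{92} (1970), 102--163.

\bibitem{LP} J. M. Lee and S. C. Preston, Nonpositive curvature of the quantomorphism group and quasigeostrophic motion, arXiv:1907.10256.

\bibitem{LMP} L. Lichtenfelz, G. Misio{\l}ek, and S. C. Preston, Axisymmetric diffeomorphisms and ideal fluids on Riemannian 3-manifolds, arXiv:1911.10302.

\bibitem{Misiolek93} G. Misio{\l}ek, Stability of flows of ideal fluids and the geometry of the group of diffeomorphisms, \emph{Indiana Univ. Math. J.} \textbf{42} (1993), 215--235.

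\bibitem{Misiolek96} G. Misio{\l}ek, Conjugate points in $\mathcal{D}_\mu(\mathbb{T}^2)$, \emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 977--982.

\bibitem{Preston05} S. C. Preston, Nonpositive curvature on the area-preserving diffeomorphism group, \emph{J. Geom. Phys.} \textbf{53} (2005), 226--248.

\bibitem{PS} S. C. Preston and A. Sarria, Lagrangian aspects of the axisymmetric Euler equation, arXiv:1505.05569.

\bibitem{Rouchon92} P. Rouchon, Jacobi equation, Riemannian curvature and the motion of a perfect incompressible fluid, \emph{European J. Mech. B Fluids} \textbf{11} (1992), 317--336.

\bibitem{TY} T. Tauchi and T. Yoneda, Existence of a conjugate point in the incompressible Euler flow on an ellipsoid, arXiv:1907.08365.

\bibitem{WP} P. Washabaugh and S. C. Preston, The geometry of axisymmetric ideal fluid flows with swirl, \emph{Arnold Math. J.} \textbf{3} (2017), 175--185; arXiv:1409.2196.

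\end{thebibliography}

\end{document}
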